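\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Mat{\operatorname{Mat}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Oscillation of linear systems]
{Oscillation of linear systems:\\ an elementary proof of the\\
Grigoriev--Yakovenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigoriev and Yakovenko bounded the number of zeros of components of
solutions to linear differential systems with polynomial coefficients.
We deduce their result from the Rolle theorem and an estimate for the
variation of a bounded rational function. The bound obtained in this
way is polynomial instead of double exponential.
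\end{abstract}

\maketitle

\section{Background on zeros of solutions of linear systems}

\subsection{Scalar equations versus systems}
For a monic scalar linear differential equation of given order, the
size of the coefficients controls the number of zeros of solutions on a
given segment. This goes back to de la Vall\'ee Poussin \cite{poussin}.
One may ask for a similar estimate for the zeros of a linear combination
$y=c_1x_1+\dots+c_nx_n$, where the $c_j$ are constants and $x$ solves a
system
\begin{equation}\label{sys}
    \dot x=A(t)\,x,\qquad x=(x_1,\dots,x_n)^\top.
\end{equation}
Novikov \cite{novikov} showed that a bound for $A$ is not enough, even
when $n=2$. The complexity of $A$ has to be restricted too, and the
basic case is
\begin{equation}\label{poly}
    A(t)=\sum_{k=0}^{m-1}A_kt^k,\qquad A_k\in\Mat_n(\C),\quad |A_k|\le M.
\end{equation}
Throughout, $|\cdot|$ denotes the Euclidean norm of a vector and the
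corresponding operator norm of a matrix.

\subsection{Grigoriev--Yakovenko theorem}
Improving a result of Grigoriev \cite{grig}, Yakovenko
\cite[Theorem~1]{yak} proved that under the assumption \eqref{poly} the
number of isolated zeros of $y$ in the disk $\{|t|<1\}$ is at most
\begin{equation}\label{old}
    [\max(M,2)]^{2^{O(n^2m)}}.
\end{equation}
His proof passes to a scalar equation for $y$, whose leading coefficient
may be arbitrarily small. The curve selection lemma and a study of
degenerating families of equations show that the other coefficients are
then small too. Effective real algebraic geometry makes this
quantitative. The zeros are finally counted by means of a minimum
modulus theorem and a complex form of the de la Vall\'ee Poussin theorem.
The same approach underlies the later papers \cite{by,bny}.

\subsection{Wronskians and flags}
An older method, due to P\'olya \cite{polya}, applies the Rolle theorem
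on intervals where the successive Wronskians of a basis do not vanish.
It gives good bounds when the zeros of these Wronskians can be counted
directly \cite{vvdp,bklnz}. B.~Shapiro \cite{shapiro} interpreted
non-oscillation in terms of curves in the flag manifold. The principle
that oscillation forces the osculating flag of a curve to turn or to
degenerate is known from the work of Shapiro and of Novikov and
Yakovenko on integral curvatures, see \cite{ny96} and
\cite[\S2.6]{ny23}.

The closest argument to ours appears in the recent polynomial bound for
zeros of Abelian integrals by Dong, Liu and Sun
\cite[\S1.3, Step~I]{dls}. They change the basis from one arc of a
contour to the next, and control the number of changes by the motion of
the lines spanned by the vectors of Wronskian minors. That motion is
estimated through the Hodge metric, a structure which an arbitrary
system \eqref{sys} does not carry.

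\subsection{A polynomial bound}
We prove \eqref{old} in the following stronger form.

\begin{Thm}\label{main}
Let $x$ be a solution of the system \eqref{sys}--\eqref{poly}, and let
$y\not\equiv0$ be a linear combination of its components with constant
complex coefficients. Then $y$ has at most
\begin{equation}\label{new}
    2\pi nmM+64\,n^6(m+1)
\end{equation}
zeros in the disk $\{|t|<1\}$, counted with multiplicities.
\end{Thm}

\begin{Rem}
With $\mu=\max(M,2)$, the expression \eqref{new} is at most
$2^7n^6m\mu\le\mu^{6n+m+1}\le\mu^{2^{3n^2m}}$, which gives \eqref{old}.
If $M$ bounds only the entries of the matrices $A_k$, one replaces $M$
by $nM$, and \eqref{old} still follows.
\end{Rem}

\begin{Rem}
Already for $n=2$, the linear growth in each of $M$ and $m$ is
unavoidable. The system $\dot x_1=Mx_2$, $\dot x_2=-Mx_1$ has a solution
with $x_1=\sin Mt$, and the system $\dot x_1=t^{m-1}x_2$, $\dot x_2=0$
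has one with $x_1=t^m$.
\end{Rem}

The proof follows the method of P\'olya. What we add is a way to measure
the motion of the flag. In the coordinates of the system, the orthogonal
projectors onto its subspaces are \emph{rational} functions of $t$ of
known degree. Being projectors, they are also \emph{bounded}. Hence
their variation is bounded in terms of the degree and the dimension
alone, whatever the coefficients of the system. The argument is given in
full in \S\ref{sec:flag} and \S\ref{sec:rolle}, and assumes only
textbook analysis and linear algebra.

\section{From a system to a moving flag}\label{sec:flag}

\subsection{A real counterpart of the theorem}
Theorem~\ref{main} will follow by the argument principle from a
statement about real zeros.

\begin{Thm}\label{real}
Let $A=P/q$, where $P$ is a real $n\times n$ matrix polynomial and $q$
is a real polynomial without zeros on an open interval $I\subseteq\R$.
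Assume that $\deg P,\deg q\le d$, where $d\ge1$. If $c\in\R^n$ and $x$
is a real solution of \eqref{sys} on $I$, then $y=\langle c,x\rangle$
either vanishes identically or has at most
\begin{equation*}
    n\int_I|A(t)|\,dt+n^6d
\end{equation*}
distinct zeros on $I$.
\end{Thm}

\subsection{Construction of the flag}\label{sec:constr}
In the setting of Theorem~\ref{real}, fix $c\ne0$. Let $V$ be the space
of the functions $\langle c,x\rangle$, where $x$ runs over all real
solutions on $I$. These functions are analytic, and $r=\dim V$ satisfies
$1\le r\le n$. Define vector polynomials $\xi_k$ by the usual recursion
(cf.~\cite[\S2.2]{yak})
\begin{equation*}
    \xi_0=c,\qquad \xi_{k+1}=q\,\dot\xi_k+P^\top\xi_k.
\end{equation*}
By induction, $\deg\xi_k\le kd$, and for every solution $x$
\begin{equation}\label{der}
    \bigl(q\tfrac d{dt}\bigr)^k\langle c,x\rangle=\langle\xi_k,x\rangle.
\end{equation}
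For $k=1,\dots,r$ let $F_k(t)\subseteq\R^n$ be the span of
$\xi_0(t),\dots,\xi_{k-1}(t)$. Since $q$ has no zeros on $I$, it follows
from \eqref{der} that for $t\in I$
\begin{equation}\label{mult}
    \langle c,x\rangle\text{ vanishes at $t$ to order at least $k$}
    \quad\Longleftrightarrow\quad x(t)\perp F_k(t).
\end{equation}

Choose solutions $x^1,\dots,x^r$ giving a basis of $V$. The Wronskian
$W$ of this basis is not identically zero, as for any linearly
independent analytic functions. By \eqref{der},
$\det\bigl(\langle\xi_{i-1},x^j\rangle\bigr)_{i,j=1}^r=q^{r(r-1)/2}W$.
Thus $\xi_0(t),\dots,\xi_{r-1}(t)$ are linearly independent for some
$t$, and the Gram determinants
\begin{equation*}
    g_k=\det\bigl(\langle\xi_i,\xi_j\rangle\bigr)_{i,j=0}^{k-1},
    \qquad k=1,\dots,r,
\end{equation*}
are nonzero polynomials. The $(i,j)$ entry of the Gram matrix has degree
at most $(i+j)d$, so
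\begin{equation*}
    \deg g_k\le k(k-1)d\le D,\qquad\text{where } D=n(n-1)d.
\end{equation*}
In particular, the set $\varSigma=\{t\in\R: g_r(t)=0\}$ has at most $D$
points. For $t\notin\varSigma$ we have $\dim F_k(t)=k$ for all $k\le r$,
and we denote by $\Pi_k(t)$ the orthogonal projector onto $F_k(t)$.

\begin{Lem}\label{length}
Each $\Pi_k$ is a rational matrix function without real poles, and
\begin{equation*}
    \int_\R|\dot\Pi_k(t)|\,dt\le n^2D.
\end{equation*}
\end{Lem}

\begin{proof}
The cofactor $G_{ij}$ of the $(i,j)$ entry of the $k\times k$ Gram
matrix has degree at most $k(k-1)d-(i+j)d$. The standard formula
\begin{equation}\label{proj}
    \Pi_k=\frac1{g_k}\sum_{i,j=0}^{k-1}G_{ij}\,\xi_i\xi_j^\top
\end{equation}
therefore shows that each entry $p$ of $\Pi_k$ is a ratio of polynomials
of degree at most $D$. The matrix $2\Pi_k-\mathrm{Id}$ is orthogonal, so
its entries lie in $[-1,1]$. Hence the values of $p$ lie in a segment of
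length $1$, and $p$ has no real poles.

If $p$ is not constant, it takes each value at most $D$ times. The
images of its open intervals of monotonicity then cover that segment at
most $D$ times, so $\int_\R|\dot p|\,dt\le D$. It remains to bound
$|\dot\Pi_k|$ by the sum of the absolute values of its $n^2$ entries.
\end{proof}

\subsection{Zeros and the motion of the flag}
Away from $\varSigma$, every group of $n$ zeros forces either a solution
or the flag to turn by a definite amount.

\begin{Lem}[Principal Lemma]\label{turn}
If a nonzero function from $V$ has at least $n$ distinct zeros on an
open interval $J\subseteq I\smallsetminus\varSigma$, then
\begin{equation*}
    \int_J\Bigl(|A(t)|+\sum_{k=1}^r|\dot\Pi_k(t)|\Bigr)\,dt\ge1.
\end{equation*}
\end{Lem}

We prove this lemma in \S\ref{sec:rolle}, after deducing both theorems
from it.

\begin{proof}[Proof of Theorem~\ref{real}]
Suppose that a nonzero $y\in V$ has at least $N$ distinct zeros. Choose
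$\lfloor N/n\rfloor$ disjoint open subintervals of $I$, each containing
$n$ of these zeros. At most $D$ of the intervals meet $\varSigma$. By
Lemmas~\ref{length} and~\ref{turn}, the number of the others is at most
$\int_I|A|\,dt+n^3D$. Therefore
\begin{equation*}
    \frac Nn\le\int_I|A|\,dt+(n^3+1)D+1\le\int_I|A|\,dt+n^5d,
\end{equation*}
since $(n^3+1)D=n^5d-(n^4-n^2+n)d$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}
There are radii $\rho<1$ arbitrarily close to $1$ such that $y$ has no
zeros on the circle $\{|t|=\rho\}$. It is enough to bound the number $N$
of zeros inside such a circle. Multiplying $y$ by a constant, we may
assume that $y(-\rho)=1$. Parameterize the rest of the circle by
\begin{equation*}
    t(s)=\rho\,\frac{1+is}{1-is},\qquad
    t'(s)=\frac{2i\rho}{(1-is)^2},\qquad s\in\R.
\end{equation*}
By the argument principle, a continuous branch of $\arg y(t(s))$ goes
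from $0$ to $2\pi N$ as $s$ runs over $\R$. So the function
$\Re y(t(s))$ has at least $2N$ distinct real zeros. It is not
identically zero, because it tends to $1$ at infinity.

The vector $z(s)=x(t(s))$ solves the system $z'=B(s)z$, where
$B(s)=t'(s)A(t(s))$, and
\begin{equation*}
    \int_\R|B(s)|\,ds=\oint_{|t|=\rho}|A(t)|\,|dt|\le2\pi mM.
\end{equation*}
The matrix $B$ is a polynomial of degree at most $m-1$ divided by
$(1-is)^{m+1}$. Multiply the numerator and the denominator by
$(1+is)^{m+1}$, and identify $\C^n$ with $\R^{2n}$, which preserves the
norms. We obtain a real system of dimension $2n$ to which
Theorem~\ref{real} applies with $I=\R$, $q=(1+s^2)^{m+1}$ and $d=2m+2$.
Since $\Re y(t(s))$ is a real linear combination of the $2n$ real
components of $z(s)$,
\begin{equation*}
    2N\le 2n\cdot2\pi mM+(2n)^6(2m+2).
\end{equation*}
This is the bound \eqref{new}.\qed

\section{Nested spaces of functions}\label{sec:rolle}

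\subsection{P\'olya criterion}
The next lemma is the non-oscillation criterion of \cite{polya}, with
the nonvanishing of the Wronskians expressed in terms of multiple zeros.

\begin{Lem}\label{rolle}
Let $V_1\subset\dots\subset V_r$ be linear spaces of smooth real
functions on an open interval $J$, with $\dim V_k=k$. Assume that for
each $k$ no nonzero function from $V_k$ vanishes to order at least $k$
at a point of $J$. Then every nonzero function from $V_r$ has fewer than
$r$ distinct zeros on $J$.
\end{Lem}

\begin{proof}
We use induction on $r$. A function $f$ spanning $V_1$ has no zeros,
which settles the case $r=1$. Let $r>1$. The operator $Ly=(y/f)'$ has
kernel $V_1$, so the spaces $LV_2\subset\dots\subset LV_r$ have
dimensions $1,\dots,r-1$.

These spaces again satisfy the assumption. Indeed, suppose that
$y\in V_{k+1}$ and $Ly$ vanishes at $\tau$ to order at least $k$. Put
$\lambda=y(\tau)/f(\tau)$. Then $y-\lambda f\in V_{k+1}$ vanishes at
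$\tau$ to order at least $k+1$. Hence $y=\lambda f$ and $Ly=0$.

Now let $y\in V_r$ have $r$ distinct zeros. By the Rolle theorem, $Ly$
has at least $r-1$ distinct zeros, so $Ly=0$ by the induction
hypothesis. Thus $y$ is a constant multiple of $f$ that has a zero, and
$y=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{turn}}
We return to the notation of \S\ref{sec:constr}. Fix $\alpha\in J$ and
put
\begin{equation*}
    V_k=\bigl\{\langle c,x\rangle:\ \dot x=Ax,\ x(\alpha)\in
    F_k(\alpha)\bigr\},\qquad k=1,\dots,r.
\end{equation*}
If $x(\alpha)\in F_k(\alpha)$ and $\langle c,x\rangle\equiv0$ on $J$,
then $x(\alpha)\perp F_k(\alpha)$ by \eqref{mult}, so $x=0$. Hence the
nested spaces $V_k$, as well as their restrictions to $J$, have
dimension $k$. In particular, $V_r=V$.

Since $n\ge r$, the conclusion of Lemma~\ref{rolle} fails for these
spaces, and so its assumption fails too. By \eqref{mult}, this means
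that there are an index $k$, a point $\tau\in J$ and a nonzero solution
$x$ such that
\begin{equation*}
    x(\alpha)\in F_k(\alpha),\qquad x(\tau)\perp F_k(\tau).
\end{equation*}
A nonzero solution vanishes nowhere, and the unit vector $u=x/|x|$
satisfies $\dot u=Au-\langle Au,u\rangle u$, whence $|\dot u|\le|A|$.
The vector $\Pi_ku$ has length $1$ at $\alpha$ and is zero at $\tau$.
Therefore
\begin{equation*}
    1\le\int_J\Bigl|\frac d{dt}(\Pi_ku)\Bigr|\,dt
    \le\int_J\bigl(|\dot\Pi_k|+|A|\bigr)\,dt.
\end{equation*}
This proves the lemma, and with it Theorems~\ref{main}
and~\ref{real}.\qed

\section{Concluding remarks}

\subsection{Small denominators}
To write a scalar equation for $y$, one expands $\xi_r$ in the basis
$\xi_0,\dots,\xi_{r-1}$. This basis can be nearly degenerate for all $t$
at once, which is the source of the difficulty in \cite{grig,yak}. The
formula \eqref{proj} has small denominators of the same kind, but they
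do no harm, because an orthogonal projector has norm at most $1$ in any
case. Our proof thus bypasses the estimates of \cite{yak} for the
coefficients of the scalar equation, and does not reprove them.

\subsection{Rational and Fuchsian systems}
In \S\ref{sec:proof} the form \eqref{poly} served only to make $y$
holomorphic in the disk and to bound the degree and the integral of $B$.
The same reasoning therefore covers rational coefficients.

\begin{Thm}\label{rat}
Let $A=P/q$, where $P$ is a complex $n\times n$ matrix polynomial, $q$
is a complex polynomial, and $\deg P,\deg q\le m$. Let $U$ be an open
disk whose closure contains no zeros of $q$. Then any linear combination
$y\not\equiv0$ of the components of a solution of \eqref{sys} in $U$ has
at most
\begin{equation*}
    n\oint_{\partial U}|A(t)|\,|dt|+64\,n^6(m+2)
\end{equation*}
zeros in $U$, counted with multiplicities.
\end{Thm}

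\begin{proof}
An affine change of $t$ preserves the degrees and the integral, so we
may take $U=\{|t|<1\}$ and repeat \S\ref{sec:proof}. Now $B(s)$ is a
matrix polynomial of degree at most $m$ divided by
$(1-is)^{m+2}q(t(s))$, a polynomial of degree at most $m+2$ without real
zeros. Multiplying both by the conjugate of the denominator, we can
apply Theorem~\ref{real} with $d=2m+4$. It gives
$N\le n\oint_{|t|=\rho}|A|\,|dt|+64\,n^6(m+2)$, and we let $\rho\to1$.
\end{proof}

For example, consider a Fuchsian system with
$A(t)=\sum_{j=1}^mA_j/(t-t_j)$ and $|A_j|\le M$. If the disk concentric
with $U$ and of twice its radius contains none of the points $t_j$, then
the integral is at most $2\pi mM$. So $y$ has at most
$2\pi nmM+64\,n^6(m+2)$ zeros in $U$. This replaces the double
exponential bound for such disks in \cite[\S4.2]{yak}.

\end{document}
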